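\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Biext}{\mathrm{Biext}}
\newcommand{\bBiext}{\mathbf{Biext}}
\newcommand{\spec}{\mathrm{Spec}\,}

\begin{document}

\title[Biextensions and descent]
{Biextensions of semi-abelian schemes and descent along ring extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14K05, 14L15}
\keywords{biextensions, tori, abelian schemes, torsion subgroups, descent}

\begin{abstract}
Over an arbitrary scheme, consider three extensions $G_i$ of abelian schemes $A_i$ by tori $T_i$. A theorem of Bertolin identifies the biextensions of $(G_1,G_2)$ by $G_3$ with those of $(A_1,A_2)$ by $T_3$. We give a short proof which uses neither algebraic spaces nor the representability of sheaves of homomorphisms or extensions. It rests on the following observation: a biextension of semi-abelian schemes over a finitely generated ring is trivial as soon as it becomes trivial over some larger ring. This reduces the theorem to classical facts about varieties over a field.
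\end{abstract}

\maketitle

\section*{Introduction}

Biextensions go back to Mumford's work on formal groups~\cite{Mu}, and their general theory is due to Grothendieck (\cite{SGA7} Expos\'es VII and VIII). He showed that a biextension of two semi-abelian schemes by $\GG_m$ comes from their abelian quotients. Bertolin~\cite{Be} extended this result by allowing a third semi-abelian scheme in place of $\GG_m$.

Our purpose is to give a simpler proof of her theorem, over the same arbitrary base. It consists of the following three statements (Theorems~\ref{fibres}, \ref{vanishing} and~\ref{main} below), the last of which is Theorem C, the main theorem, of~\cite{Be}.

\medskip
\textbf{Theorem A}: \emph{Over a finitely generated ring, let $P$ and $Q$ be semi-abelian schemes and let $G$ be a smooth separated commutative group scheme of finite type. A biextension of $(P,Q)$ by $G$ which is trivial over every residue field of the base is trivial.}

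\smallskip
\textbf{Theorem B}: \emph{Over any scheme, let $P,Q$ be semi-abelian schemes, $A$ an abelian scheme and $T_1,T_2$ tori. Then the categories $\bBiext(P,Q;A)$ and $\bBiext(P,T_1;T_2)$ are trivial.}

\smallskip
\textbf{Theorem C} (Bertolin): \emph{Over any scheme, suppose given commutative extensions $0\to T_i\to G_i\to A_i\to 0$ of abelian schemes by tori, for $i=1,2,3$. Then pull-back and push-down define an equivalence of categories}
\[ \bBiext(A_1,A_2;T_3)\cong\bBiext(G_1,G_2;G_3). \]

In the theory of 1-motives biextensions play the role of bilinear morphisms, and Theorem C expresses their compatibility with weights (see the introduction of~\cite{Be}).

The difficulty lies in biextensions by an abelian scheme $A$. Over a field the underlying $A$-torsor has finite order, and one concludes quickly. Over a singular base, torsors under $A$ can have infinite order and need not be schemes. The proof in~\cite{Be}, the only one known to us over a general base, overcomes this by two separate arguments. When a torus $T$ is involved, it shows that extensions of $T$ by $A$ are schemes and that $\underline{\Ext}^1(T,A)$ is an \'etale scheme, using algebraic spaces and schemes of maximal tori (\cite{Be} \S1.2). For three abelian schemes, it combines Artin's theorem on the Hilbert functor, the cohomology of non-torsion constructible sheaves and the deformation theory of abelian schemes (\cite{Be} \S\S1.3, 2.4). Grothendieck's theorem is a third ingredient.

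We replace all three by one argument. On $P\times Q[n]$, any trivialization of a biextension is given by an explicit formula in the two partial group laws. So if a trivialization exists over a ring $R'$ containing the base ring $R$, its restrictions to the subschemes $P\times Q[n]$ are defined over $R$. When $R$ is finitely generated, these subschemes contain every infinitesimal neighbourhood of every closed point, because the points of $Q$ in a finite ring form a finite group. Krull's intersection theorem then shows that the whole trivialization is defined over $R$ (Proposition~\ref{descent}). Now $R$ embeds in a finite product of Artin local rings, and over such a ring the only obstructions to lifting a trivialization from the residue field are biextensions by $\GG_a$, which vanish. Thus all the geometry takes place over a field, where the deepest facts needed are two theorems of Weil on maps into abelian varieties.

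Several ideas are borrowed. The density of torsion subgroups, and their use to control homomorphisms, are familiar from \cite{SGA3} Expos\'e IX \S4, from~\cite{Gr1} and from Serre--Tate theory~\cite{Ka}. For extensions of fields, a descent criterion like our Proposition~\ref{morphisms} is used by Yu~\cite{Yu} in proving Chow's theorem for semi-abelian varieties. The formula on $P\times Q[n]$ is a form of the usual construction of the Weil pairing (\cite{SGA7} Expos\'e VIII \S2). Killing a class by showing that it is torsion in a torsion-free group, and passing from fields to Artin rings, are standard steps, found in~\cite{Be} and in the work of Ribeiro and Rosengarten~\cite{RR} on $\underline{\Ext}^2(A,\GG_m)$. Those papers return from Artin rings to the base through representability or algebraization theorems; our contribution is to do so through Proposition~\ref{descent}. The final d\'evissage, from Theorem B to Theorem C, is that of Grothendieck and Bertolin. No result of~\cite{Be} is used.

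\section*{Notation}

The base scheme is $S$, and products are taken over $S$. As in~\cite{Be}, sheaves are fppf sheaves on the site of $S$-schemes locally of finite presentation. All groups are commutative. A ring is \textbf{finitely generated} if it is so as a $\ZZ$-algebra. The residue fields of such a ring at its maximal ideals are finite.

A \textbf{semi-abelian scheme} is an extension $P$ of an abelian scheme by a torus. It is smooth, separated and of finite presentation over $S$. For $n\geq1$, multiplication by $n$ on $P$ is an isogeny on each fibre, and hence is faithfully flat and of finite presentation. Its kernel $P[n]$ is therefore a closed subscheme of $P$ which is flat over $S$.

\section{Descent of morphisms}

In this section $R\subset R'$ is an arbitrary extension of rings, and $G$ is a separated $R$-scheme of finite presentation. For an $R$-scheme $Z$ we put $Z'=Z\otimes_RR'$, and we write $G(Z)$ for the set of $R$-morphisms $Z\to G$. We say that $f\in G(Z')$ \textbf{descends} if it is the image $g'$ of some $g\in G(Z)$.

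\subsection{The case of a flat covering}

\begin{lem}\label{flat}
Let $Z$ be a flat $R$-scheme.
\begin{enumerate}
\item The map $G(Z)\to G(Z')$ is injective.
\item Let $W\to Z$ be faithfully flat and quasi-compact, or an open covering. If the pull-back of $f\in G(Z')$ to $W'$ descends, then $f$ descends.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equalizer of two morphisms $Z\to G$ is a closed subscheme. If they agree on $Z'$, its ideal on an affine open $\spec B$ maps to zero in $B\otimes_RR'$. But $B\to B\otimes_RR'$ is injective, by flatness.

(2) Suppose that $f|_{W'}=g'$. By (1), the two pull-backs of $g$ to $W\times_ZW$ agree. By faithfully flat descent of morphisms, $g$ comes from some $h\in G(Z)$. Then $h'=f$, since this holds on the covering $W'$ of $Z'$.
\end{proof}

\subsection{The case of an exhaustion}

Assume now that $R$ is finitely generated, and let $Y$ be a flat $R$-scheme of finite type. An \textbf{exhaustion} of $Y$ is a family $(Y_n)$ of closed subschemes, flat over $R$ and directed under inclusion, such that for every closed point $y$ of $Y$ and every $r\geq1$ the subscheme $\spec(\OO_{Y,y}/\mm_y^r)$ lies in some $Y_n$.

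\begin{lem}\label{krull}
Let $(Y_n)$ be an exhaustion of $Y$, let $(C,\mm)$ be the completed local ring of $Y$ at a closed point, and let $J_n\subset C$ be the ideal defined by $Y_n$. For every $R$-module $M$, the map
\[ C\otimes_RM\longrightarrow\prod_n\,(C/J_n)\otimes_RM \]
is injective.
\end{lem}

\begin{proof}
Each power of $\mm$ contains some $J_n$, so the kernel lies in $\bigcap_r\mm^r(C\otimes_RM)$. If $M$ is finitely generated, this intersection is zero by Krull's theorem. In general, an element of the kernel comes from an element $c$ of $C\otimes_RM_0$, for some finitely generated submodule $M_0\subset M$. Each $C/J_n$ is flat over $Y_n$, hence over $R$, so $(C/J_n)\otimes_RM_0$ injects into $(C/J_n)\otimes_RM$. Thus $c$ lies in the kernel for $M_0$, and $c=0$.
\end{proof}

\begin{prop}\label{morphisms}
Let $(Y_n)$ be an exhaustion of $Y$ and let $f\in G(Y')$. If the restriction of $f$ to each $Y_n'$ descends, then $f$ descends.
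\end{prop}

\begin{proof}
Write $f|_{Y_n'}=f_n'$ with $f_n\in G(Y_n)$. By Lemma~\ref{flat} (1), the $f_n$ are compatible with the inclusions among the $Y_n$. Fix a closed point $y$ of $Y$, and let $C,\mm,J_n$ be as in Lemma~\ref{krull}.

The $f_n$ define compatible points of $G(C/\mm^r)$ for $r\geq1$. These lie in a single affine open of $G$, so they define a point $g\in G(C)$. On $\spec(C/J_n)$, which is local or empty, both $g$ and $f_n$ factor through that affine open. They are congruent modulo every power of $\mm$, and so they are equal there.

The equalizer of $g'$ and $f$ in $\spec(C\otimes_RR')$ is therefore a closed subscheme containing every $\spec((C/J_n)\otimes_RR')$. Its ideal is zero, by Lemma~\ref{krull} with $M=R'$. In other words, $f$ descends over $\spec C$. By Lemma~\ref{flat} (2), it descends over $\spec\OO_{Y,y}$, and hence over an open neighbourhood of $y$, since $G$ is of finite presentation. As $y$ runs through the closed points these neighbourhoods cover $Y$, and Lemma~\ref{flat} (2) applies once more.
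\end{proof}

\section{Biextensions}

We recall the formalism of \cite{SGA7} Expos\'e VII. For abelian sheaves $P,Q,G$, a \textbf{biextension} of $(P,Q)$ by $G$ is a $G$-torsor $E$ over $P\times Q$, with fibres $E_{x,y}$, equipped with two partial laws
\[ +_1:E_{x_1,y}\times E_{x_2,y}\to E_{x_1+x_2,y},\qquad
   +_2:E_{x,y_1}\times E_{x,y_2}\to E_{x,y_1+y_2}. \]
The first makes $E$ a commutative extension of $P$ by $G$ over $Q$, the second makes it a commutative extension of $Q$ by $G$ over $P$, and they satisfy the interchange law
\[ (a+_1b)+_2(c+_1d)=(a+_2c)+_1(b+_2d). \]
We denote their neutral elements by $\epsilon_1(y)\in E_{0,y}$ and $\epsilon_2(x)\in E_{x,0}$. By the interchange law, $\epsilon_1$ is additive for $+_2$, $\epsilon_2$ is additive for $+_1$, and $\epsilon_1(0)=\epsilon_2(0)$. The action of $G$ is written $b+g$. A \textbf{trivialization} of $E$ is a section over $P\times Q$ which is additive in each variable, and $E$ is \textbf{trivial} if it has one.

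The biextensions of $(P,Q)$ by $G$ form a groupoid $\bBiext(P,Q;G)$, symmetric in $P$ and $Q$. The automorphism group $\Biext^0(P,Q;G)$ of any object is the group of bi-additive morphisms $P\times Q\to G$, and $\Biext^1(P,Q;G)$ is the group of isomorphism classes. We write $\bBiext(P,Q;G)=0$ if both groups vanish. There are functorial isomorphisms $\Biext^i(P,Q;G)\cong\Ext^i(P\otimes^{\mathbb L}Q,G)$ for $i=0,1$ (\cite{SGA7} Expos\'e VII 3.6.5 and 3.7). Hence an exact sequence $0\to K\to L\to M\to0$ gives exact sequences
\begin{gather}
\begin{split}
\Biext^0(P,K;G)\to\Biext^1(P,M;G)&\to\Biext^1(P,L;G)\\
&\to\Biext^1(P,K;G),
\end{split}\label{contra}\\
\begin{split}
\Biext^0(P,Q;M)\to\Biext^1(P,Q;K)&\to\Biext^1(P,Q;L)\\
&\to\Biext^1(P,Q;M).
\end{split}\label{co}
\end{gather}

\emph{From now on $P$ and $Q$ are semi-abelian $S$-schemes, $G$ is a smooth separated $S$-group scheme of finite presentation, $X=P\times Q$, and $E$ is a biextension of $(P,Q)$ by $G$.}

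As $G$ is smooth, every $G$-torsor is trivial \'etale locally (\cite{Gr2} Th\'eor\`eme 11.7). Over an affine base, $E$ and its two laws are thus described by finitely many morphisms from schemes of finite presentation to $G$, subject to finitely many identities, and the same is true of a trivialization. So these objects admit arbitrary base change, and the limit arguments of \cite{EGA} \S8 apply to them. In particular, if $S=\spec R$, then $P,Q,G,E$ and any given bi-additive morphism come from a finitely generated subring of $R$. We can choose this subring so that tori, abelian schemes and semi-abelian schemes come from groups of the same kind.

\subsection{Biextensions and torsion subgroups}

Put $X_n=P\times Q[n]$ for $n\geq1$.

\begin{lem}\label{torsion}
Let $S=\spec R$ with $R$ finitely generated, and let $Y\to X$ be \'etale and of finite type. The inverse images $Y_n$ of the $X_n$ form an exhaustion of $Y$.
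\end{lem}

\begin{proof}
The $Y_n$ are closed in $Y$, flat over $R$, and directed by divisibility. If $y$ is a closed point, the $R$-algebra $\Lambda=\OO_{Y,y}/\mm_y^r$ is a finite ring. So $Q(\Lambda)$ is a finite group, and if $n$ is its order then $\spec\Lambda\to X$ factors through $X_n$.
\end{proof}

The next two facts are known (compare \cite{SGA7} Expos\'e VII 3.8 and \cite{Be} Lemma 2.3.2). We include their proofs.

\begin{lem}\label{rigid}
Let $S$ be arbitrary.
\begin{enumerate}
\item $\Biext^0(P,Q;G)=0$. Consequently $E$ has at most one trivialization, and $E$ is trivial if it is so fppf locally on $S$.
\item The group $\Biext^1(P,Q;G)$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
A bi-additive morphism $f$ on $X_n$ satisfies $f(nx,y)=f(x,ny)=0$. As multiplication by $n$ on $P$ is an epimorphism, $\Biext^0(P,Q[n];G)=0$. The sequence~(\ref{contra}) for $0\to Q[n]\to Q\stackrel{n}{\to}Q\to0$ now gives (2).

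For (1), let $f:X\to G$ be bi-additive. We may assume that $S$ is the spectrum of a finitely generated ring. The closed subscheme $f^{-1}(0)$ contains every $X_n$. By Lemma~\ref{torsion} and Krull's theorem, its ideal vanishes in the local ring of each closed point, so $f=0$. Hence trivializations are unique over every base, and local ones glue.
\end{proof}

We come to the central step of the proof.

\begin{prop}\label{descent}
Let $S=\spec R$ with $R$ finitely generated, and let $R'$ be any ring containing $R$. If $E$ becomes trivial over $R'$, then $E$ is trivial.
\end{prop}

\begin{proof}
Denote by $[n]_1$ and $[n]_2$ the multiplications by $n$ for the two laws. Given a point $(x,y)$ of $X_n$, choose locally a point $b\in E_{x,y}$. Since $ny=0$, we have $[n]_2b=\epsilon_2(x)+\gamma(b)$ for a unique point $\gamma(b)$ of $G$. Put
\[ \tau_n(x,y)=[n]_1b-\gamma(b)\ \in\ E_{nx,y}. \]
Replacing $b$ by $b+g$ adds $ng$ to both $[n]_1b$ and $\gamma(b)$. So $\tau_n$ does not depend on $b$. It is therefore a morphism $X_n\to E$, defined over $R$, which lies above the faithfully flat morphism
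\[ \nu_n:X_n\longrightarrow X_n,\qquad (x,y)\longmapsto(nx,y). \]
Let $s$ be the trivialization of $E$ over $R'$. On $X_n'$ we can take $b=s(x,y)$. Then $\gamma(b)=0$, and we get
\begin{equation}\label{formula}
s(nx,y)=\tau_n(x,y)\qquad\text{on }X_n'.
\end{equation}

Choose an \'etale surjection $Y\to X$ of finite type and a section $e$ of $E$ over $Y$. On $Y'$ write $s=e+f$, with $f\in G(Y')$. Let $W_n\to Y_n$ be the base change of $\nu_n$ along $Y_n\to X_n$. By~(\ref{formula}), the pull-back of $f$ to $W_n'$ comes from the element $\tau_n-e$ of $G(W_n)$. So $f|_{Y_n'}$ descends, by Lemma~\ref{flat} (2). By Lemma~\ref{torsion} and Proposition~\ref{morphisms}, we have $f=g'$ for some $g\in G(Y)$.

The two pull-backs of the section $e+g$ to $Y\times_XY$ differ by a morphism to $G$ which vanishes over $R'$. By Lemma~\ref{flat} (1) they agree. Hence $e+g$ comes from a section of $E$ over $X$, whose base change is $s$. The failure of this section to be additive in each variable is measured by morphisms from $P\times P\times Q$ and $P\times Q\times Q$ to $G$. These too vanish over $R'$, and so they are zero.
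\end{proof}

\subsection{Biextensions over a field}

In this subsection $S$ is the spectrum of a field $k$.

\begin{lem}\label{axes}
Suppose that
\begin{itemize}
\item[(i)] the $G$-torsor underlying $E$ has finite order;
\item[(ii)] for $i,j\geq1$, every morphism $P^i\times Q^j\to G$ which vanishes on $P^i\times0$ and on $0\times Q^j$ is zero.
\end{itemize}
Then $E$ is trivial.
\end{lem}

\begin{proof}
By Lemma~\ref{rigid} (2) we may replace $E$ by a nonzero multiple, and so assume that it has a section $s$ over $X$. Write $s(x,0)=\epsilon_2(x)+u(x)$ and $s(0,y)=\epsilon_1(y)+v(y)$, so that $u(0)=v(0)$. After subtracting $u(x)+v(y)-u(0)$ from $s(x,y)$, we have $s(x,0)=\epsilon_2(x)$ and $s(0,y)=\epsilon_1(y)$. Define $\delta:P^2\times Q\to G$ by
\[ s(x_1,y)+_1s(x_2,y)=s(x_1+x_2,y)+\delta(x_1,x_2,y). \]
This morphism vanishes for $y=0$ and for $x_1=x_2=0$, so it is zero by (ii). In the same way $s$ is additive in the second variable.
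\end{proof}

We shall use two theorems of Weil, for smooth connected varieties over an algebraically closed field (\cite{Mi} Theorems 3.1 and 3.4):
\begin{itemize}
\item[(W1)] a rational map from such a variety to an abelian variety is defined everywhere;
\item[(W2)] a morphism from a product $U\times V$ of two such varieties to an abelian variety which vanishes on some $U\times\{v\}$ and on some $\{u\}\times V$ is zero.
\end{itemize}

\begin{prop}\label{field}
We have $\Biext^1(P,Q;G)=0$ in each of the following cases:
\begin{enumerate}
\item $G$ is an abelian variety;
\item $Q$ and $G$ are tori;
\item $G=\GG_a^r$.
\end{enumerate}
\end{prop}

\begin{proof}
A trivialization over $\overline k$ is defined over a finite extension of $k$. By Lemma~\ref{rigid} (1), we may therefore take $k$ algebraically closed.

(1) We apply Lemma~\ref{axes}, whose condition (ii) follows from (W2). Galois cohomology in degree one is torsion, so some nonzero multiple $F$ of the torsor $E$ has a section over the generic point of $X$. On an \'etale covering $Y\to X$ which trivializes $F$, this section is a rational map from $Y$ to $G$, and by (W1) it extends to $Y$. The two pull-backs of the extended section to the reduced scheme $Y\times_XY$ agree generically, hence everywhere. So $F$ has a section over $X$, which proves (i).

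(2) By~(\ref{contra}) and~(\ref{co}) we may assume that $Q=G=\GG_m$. As $P$ is smooth, every line bundle on $P\times\GG_m$ comes from $P$ (\cite{Ha} II 6.5 and 6.6). The torsor $E$ is trivial on $P\times\{1\}$, so it is trivial, and (i) holds. As $P^i$ is integral, a unit on $P^i\times\GG_m^j$ is a unit on $P^i$ times a monomial, and (ii) follows.

(3) By the same exact sequences we may assume that $G=\GG_a$, and that each of $P,Q$ is an abelian variety or $\GG_m$. If both are abelian varieties, (ii) holds because functions on $P^i\times Q^j$ are constant. Moreover $\h^1(X,\OO)=\h^1(P,\OO)\oplus\h^1(Q,\OO)$ by the K\"unneth formula. Since the torsor $E$ is trivial on $P\times0$ and on $0\times Q$, (i) holds as well.

By symmetry, it remains to treat $Q=\GG_m$. For an affine open $U\subset P$, the $\GG_a$-torsor $E$ has a section $t$ over the affine scheme $U\times\GG_m$. Omitting the variable in $U$, write $t(y)+_2t(z)=t(yz)+c(y,z)$, where $c$ is a Laurent polynomial over $\OO(U)$. Associativity says that
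\[ c(y,z)+c(yz,w)=c(y,zw)+c(z,w). \]
Let $h(y)$ be the coefficient of $w^0$ in $c(y,w)$. Taking coefficients of $w^0$ gives $c(y,z)+h(yz)=h(y)+h(z)$, so the section $t-h$ is additive for $+_2$. Over any base, a section additive for $+_2$ is unique, since every homomorphism $\GG_m\to\GG_a$ is zero. Our sections therefore glue to a section $s$ over $X$. Over $P\times P$, both $s(x_1,y)+_1s(x_2,y)$ and $s(x_1+x_2,y)$ are additive in $y$, the former by the interchange law. By uniqueness they are equal, and $s$ is a trivialization.
\end{proof}

\subsection{Biextensions over a general base}

\begin{lem}\label{artin}
Let $S=\spec\Lambda$, where $\Lambda$ is an Artin local ring with residue field $k$. If $E$ is trivial over $k$, then $E$ is trivial.
\end{lem}

\begin{proof}
We argue by induction on the length of $\Lambda$. If $\Lambda\neq k$, choose a nonzero ideal $I$ killed by the maximal ideal, and denote reduction modulo $I$ by a subscript $0$. By induction $E_0$ has a trivialization $s_0$. Let $V$ be the vector group over $k$ attached to $\mathrm{Lie}(G_k)\otimes_kI$. For smooth affine $\Lambda$-schemes $Z$ there is an exact sequence, functorial in $Z$,
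\[ 0\longrightarrow V(Z_k)\longrightarrow G(Z)\longrightarrow G(Z_0)\longrightarrow0. \]
Indeed, the last map is onto because $G$ is smooth, and its kernel consists of the derivations at the origin of $G$ with values in $I\OO(Z)=I\otimes_k\OO(Z_k)$.

Let $F$ be a $G$-torsor over a smooth $\Lambda$-scheme $Z$, with a section $t$ over $Z_0$. The schemes $Z$ and $Z_k$ have the same \'etale site, and the sequence shows that the local sections of $F$ lifting $t$ form a $V$-torsor $L(F,t)$ over $Z_k$. This construction commutes with sums of torsors and with pull-back along morphisms between smooth $\Lambda$-schemes: the natural comparison maps are $V$-equivariant, and hence are isomorphisms.

The two laws of $E$ are isomorphisms of torsors over $P^2\times Q$ and $P\times Q^2$, and they respect the sections defined by $s_0$. So they induce two laws on $L(E,s_0)$. The axioms are identities over the smooth schemes $P^i\times Q^j$, and are inherited from $E$. Thus $L(E,s_0)$ is a biextension of $(P_k,Q_k)$ by $V$. By Proposition~\ref{field} (3) it has a trivialization, which by construction is a trivialization of $E$ lifting $s_0$.
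\end{proof}

\begin{thm}\label{fibres}
Let $S=\spec R$ with $R$ finitely generated. If $E$ is trivial over the residue field of every point of $S$, then $E$ is trivial.
\end{thm}

\begin{proof}
Take a primary decomposition $0=\mathfrak q_1\cap\dots\cap\mathfrak q_m$ in $R$, and let $\mathfrak p_i$ be the radical of $\mathfrak q_i$. Then $R$ injects into the product $R'$ of the Artin local rings $(R/\mathfrak q_i)_{\mathfrak p_i}$. The biextension $E$ is trivial over $R'$ by Lemma~\ref{artin}, and hence over $R$ by Proposition~\ref{descent}.
\end{proof}

\begin{thm}\label{vanishing}
Let $S$ be arbitrary. If $G$ is an abelian scheme, or if $Q$ and $G$ are tori, then
\[ \bBiext(P,Q;G)=\bBiext(Q,P;G)=0. \]
\end{thm}

\begin{proof}
By symmetry and Lemma~\ref{rigid} (1), it is enough to show that each $E$ is trivial when $S$ is affine. By the limit argument, we may assume that $S$ is the spectrum of a finitely generated ring. Then Proposition~\ref{field} and Theorem~\ref{fibres} apply.
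\end{proof}

\subsection{Biextensions by a semi-abelian scheme}

Bertolin's theorem now follows from the exact sequences~(\ref{contra}) and~(\ref{co}).

\begin{thm}\label{main}
Let $S$ be arbitrary, and for $i=1,2,3$ let
\[ 0\longrightarrow T_i\stackrel{\iota_i}{\longrightarrow}G_i\stackrel{\pi_i}{\longrightarrow}A_i\longrightarrow0 \]
be a commutative extension of an abelian $S$-scheme by an $S$-torus. Then the functor
\[ \iota_{3*}(\pi_1\times\pi_2)^*:\bBiext(A_1,A_2;T_3)\longrightarrow\bBiext(G_1,G_2;G_3) \]
is an equivalence of categories. It induces isomorphisms on $\Biext^0$ and on $\Biext^1$.
\end{thm}

\begin{proof}
By Lemma~\ref{rigid} (1), both groupoids have trivial automorphism groups. It remains to show that the functor is bijective on isomorphism classes. There it is the composite
\begin{align*}
\Biext^1(A_1,A_2;T_3)&\longrightarrow\Biext^1(G_1,A_2;T_3)\\
&\longrightarrow\Biext^1(G_1,G_2;T_3)\longrightarrow\Biext^1(G_1,G_2;G_3).
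\end{align*}
Theorem~\ref{vanishing} gives
\[ \bBiext(T_1,A_2;T_3)=\bBiext(G_1,T_2;T_3)=\bBiext(G_1,G_2;A_3)=0. \]
So the first two arrows are bijective by~(\ref{contra}), applied in the first and in the second variable, and the third is bijective by~(\ref{co}).
\end{proof}

\begin{rem}
Theorem~\ref{main} is Theorem C of~\cite{Be} in full, and for $G_3=\GG_m$ it gives back Grothendieck's equivalence (\cite{SGA7} Expos\'e VIII (3.6.1)). Theorem~\ref{vanishing} contains Theorem B of~\cite{Be}, as well as Theorem A of that paper for semi-abelian $P$, which is the only case used there to prove Theorem C. The statement for more general divisible groups $P$, and the results of~\cite{Be} on sheaves of extensions, are not needed here and are not reproved.
\end{rem}

\begin{thebibliography}{SGA7}

\bibitem[Be]{Be} C. Bertolin, \emph{Extensions and biextensions of locally constant group schemes, tori and abelian schemes}, Math. Z. \textbf{261} (2009), 845--868; arXiv:1007.3875.

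\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, troisi\`eme partie, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Gr1]{Gr1} A. Grothendieck, \emph{Un th\'eor\`eme sur les homomorphismes de sch\'emas ab\'eliens}, Invent. Math. \textbf{2} (1966), 59--78.

\bibitem[Gr2]{Gr2} A. Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[Ka]{Ka} N. Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[Mi]{Mi} J. S. Milne, \emph{Abelian varieties}, in: Arithmetic geometry (Storrs, 1984), Springer, 1986, 103--150.

\bibitem[Mu]{Mu} D. Mumford, \emph{Bi-extensions of formal groups}, in: Algebraic geometry (Bombay, 1968), Oxford Univ. Press, 1969, 307--322.

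\bibitem[RR]{RR} G. Ribeiro and Z. Rosengarten, \emph{Extensions of abelian schemes and the additive group}, arXiv:2506.17393.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[SGA7]{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Yu]{Yu} C.-F. Yu, \emph{Chow's theorem for semi-abelian varieties and bounds for splitting fields of algebraic tori}, arXiv:1906.01274.

\end{thebibliography}

\end{document}
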